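# Direct images of overconvergent $F$-isocrystals: the tube of the graph of Frobenius

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction
1. Frames and direct images
2. Frobenius
3. Base change
4. Liftable case
5. Embeddable case

**Résumé**

On démontre brièvement qu'un morphisme propre et lisse relevable préserve, par images directes supérieures, les $F$-isocristaux surconvergents. La bijectivité du Frobenius se déduit du lemme de Poincaré par un seul changement de base fini et plat.

**Abstract**

We give a short proof that higher direct images under a liftable proper smooth morphism preserve overconvergent $F$-isocrystals. The bijectivity of Frobenius follows from the Poincaré lemma by a single finite flat base change.

Keywords: tubes, Poincaré lemma, Frobenius, overconvergent $F$-isocrystals, relative rigid cohomology.

## Introduction

This note reproves the main theorem of Étesse [Et 3, (2.1)], which is the liftable case of Berthelot's conjecture on direct images [Theorem (4.1) below]. We prove every part of it: coherence, overconvergence, existence and bijectivity of Frobenius, and comparison with the convergent direct image. Besides the basic formalism, the proof rests on two theorems. One is Kiehl's finiteness theorem. The other is Berthelot's Poincaré lemma, which is already needed to define rigid cohomology.

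Let $\mathcal V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with fraction field $K$ and residue field $k$. Nothing is assumed on $k$ or on the ramification. Fix $q=p^a$ and an endomorphism $\sigma$ of $\mathcal V$ lifting the $q$-th power map of $k$.

The idea can be seen on the affine line. There the tube of the graph of Frobenius is the region $|x^q-t|<1$ of the closed unit bidisc. After the finite flat substitution $t=y^q$ it becomes the tube $|x-y|<1$ of the diagonal. Exactness of a relative de Rham complex can be tested after such a substitution. Hence the Poincaré lemma holds for *both* projections of the tube of the graph [Lemma (2.2)]. The Taylor isomorphism and the Frobenius isomorphism then come from one construction, carried out along the diagonal and along the graph. It needs base change only for projections and for $\sigma$, where it is an elementary property of Banach spaces [Proposition (3.1)].

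The liftable case goes back to Berthelot for constant coefficients [B 1]. Tsuzuki treats arbitrary coefficients by means of a general base change theorem [Tsu]. Étesse compactifies local lifts of Frobenius, uses full faithfulness of restriction to a dense open, and reduces bijectivity to the convergent theorem of [Et 2]. The shorter argument of [Et 3, §5], like Shiho's [Shi, §5], passes to fibres and invokes the bijectivity of Frobenius on absolute rigid cohomology. None of these steps occurs here, and no result on the action of Frobenius on cohomology is assumed. Without a lifting, the conjecture is proved by Ertl and Vezzani for constant coefficients, using motives [E-V], and by Qin in general, using six functors on analytic stacks [Q]. For other variants see [La 1].

The use of Kiehl's theorem, and of base change to produce the Taylor isomorphism, follows [B 1], [Tsu] and [Et 1]. The Banach space argument of §3 is standard, and embedding by a graph is Berthelot's device for functoriality. Lemma (2.2) is a form of Frobenius descent, a principle due to Ogus [O] and Berthelot [B 3]; see also [La 2]. The closest result is that of Xu [X], who compares de Rham complexes through an equivalence of fppf convergent topoi. The contribution of this note is the proof of (2.2) by one cartesian square, and the resulting short route to the theorem.

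## 1. Frames and direct images

Paragraphs 1.1 to 1.4 recall foundational material from [B 2] and [LS]. Formal schemes are separated and of finite type over $\mathcal V$, and their products are taken over $\mathcal V$.

**1.1.** A *frame* $(S,\overline S,P)$ consists of a formal scheme $P$, a closed subscheme $\overline S\subset P_k$, and an open $S\subset\overline S$ near which $P$ is smooth over $\mathcal V$. We often denote it by $P$. A morphism of frames and the induced map of tubes are denoted by the same letter.

For a sheaf $\mathcal F$ on a strict neighbourhood of $]S[$ in $]\overline S[$, put $j^\dagger\mathcal F=\varinjlim_V j_{V*}(\mathcal F|_V)$, where $j_V:V\hookrightarrow\,]\overline S[$ runs through the smaller strict neighbourhoods. Put $\mathcal O_P^\dagger=j^\dagger\mathcal O$. We use three facts ([B 2, §§1.2, 2.1, 2.2] or [LS, chap. 3, 5, 6]).

(1.1.1) Let $Z$ be a closed subscheme with support $\overline S\setminus S$. The sets $\bigcup_n\big([\overline S]_{\eta_n}\setminus\,]Z[_{\lambda_n}\big)$, where $\eta_n,\lambda_n<1$ are close to $1$ and increase to $1$, form a fundamental system of strict neighbourhoods. The tubes of given radius occurring here are defined by inequalities on local equations, so they commute with inverse images.

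(1.1.2) The functor $j^\dagger$ is exact. Coherent $\mathcal O_P^\dagger$-modules, their morphisms and their integrable connections all come, through $j^\dagger$, from the corresponding objects on some strict neighbourhood. This is compatible with inverse images.

(1.1.3) A morphism of coherent $\mathcal O_P^\dagger$-modules which is bijective over $]S[$ is bijective.

We recall the reason for (1.1.3). The kernel and cokernel have the form $j^\dagger N$, with $N$ coherent and zero on $]S[$. Take $P$ affine, with $Z$ cut out in $\overline S$ by $g_1,\dots,g_r$. For an affinoid $W\subset\,]\overline S[$, the sheaf $N$ is defined on $W_\lambda=\{x\in W:\max_l|g_l(x)|\ge\lambda\}$ for some $\lambda<1$. Its support there is quasi-compact, and all $|g_l|<1$ on it. By the maximum principle the support misses $W_\mu$ for some $\mu<1$. Hence $j^\dagger N|_W=0$.

**1.2.** Suppose $\overline S$ is proper. Realisation $E\mapsto E_P$ identifies $\mathrm{Isoc}^\dagger(S/K)$ with a full subcategory of the coherent $\mathcal O_P^\dagger$-modules with integrable connection. Its objects are those whose formal Taylor series is induced by an isomorphism $p_2^*E_P\simeq p_1^*E_P$ on the diagonal frame $(S,\overline S,P\times P)$. These modules are locally free. Inverse images of isocrystals are computed by inverse images along morphisms of frames [B 2, (2.2.3), (2.2.5), §2.3].

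A prime denotes base change by $\sigma$. For any $k$-scheme $Y$, let $F:Y\to Y'$ be the $q$-Frobenius relative to $k$. It commutes with all $k$-morphisms and is injective on geometric points. When $Y$ is smooth, it is finite, flat and surjective. The Frobenius inverse image of an isocrystal is $F_S^*E=F^*\sigma^*E$, where $\sigma^*$ is extension of scalars [B 2, (2.3.7)].

**1.3.** A *family* is a morphism of frames $h:(X,\overline X,Q)\to(S,\overline S,P)$ which is smooth near $X$. It is then smooth on a strict neighbourhood of $]X[$. We call the family *proper* if $Q\to P$ is proper, $\overline X=h^{-1}(\overline S)$ and $X=h^{-1}(S)$.

Fix $i\ge0$ from now on. For a coherent $\mathcal O_Q^\dagger$-module $E$ with integrable connection, put
$$H(Q/P,E)=R^ih_*\big(E\otimes\Omega^\bullet_{Q/P}\big),$$
where $\Omega^\bullet_{Q/P}$ is the de Rham complex of $]\overline X[$ over $]\overline S[$. For a proper family inducing $f:X\to S$, and an isocrystal $E$ realised on $Q$, this is by definition $R^if_{\mathrm{rig}*}(X/P,E)$.

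Filtering the absolute de Rham complex by the degree of forms coming from $P$ gives $H(Q/P,E)$ its integrable Gauss–Manin connection [K-O]. Let $(v,u)$ be a commutative square of frames from a family $Q_1/P_1$ to $Q/P$. Pull-back of forms gives a map
$$u^*H(Q/P,E)\longrightarrow H(Q_1/P_1,v^*E).\tag{1.3.1}$$
These maps are compatible with composition of squares. They are horizontal, because pull-back respects the filtration.

**1.4.** Call a family $v:(X_1,\overline X_1,Q_1)\to(X,\overline X,Q)$ *acyclic over* an admissible open of $]\overline X[$ if
$$\mathcal O_Q^\dagger\longrightarrow Rv_*\big(j^\dagger\Omega^\bullet_{Q_1/Q}\big)$$
is an isomorphism over that open. Berthelot's Poincaré lemma [LS, §6.5] reads as follows.

(1.4.1) *If $v$ induces isomorphisms $X_1\simeq X$ and $\overline X_1\simeq\overline X$, then it is acyclic over $]\overline X[$.*

**Lemma (1.5).** *Let $v:Q_1\to Q$ and $h:Q\to P$ be families, and let $E$ be a finite locally free $\mathcal O_Q^\dagger$-module with integrable connection. Let $W\subset\,]\overline S[$ be an admissible open. If $v$ is acyclic over $h^{-1}(W)$, then $H(Q/P,E)\to H(Q_1/P,v^*E)$ is bijective over $W$.*

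*Proof.* Filter both sides of
$$E\otimes\Omega^\bullet_{Q/P}\longrightarrow Rv_*\big(v^*E\otimes\Omega^\bullet_{Q_1/P}\big)$$
by the degree $r$ of forms coming from $Q$. Up to a shift, the graded maps are $N\to Rv_*(v^*N\otimes\Omega^\bullet_{Q_1/Q})$, with $N=E\otimes\Omega^r_{Q/P}$ and differential $1\otimes d$. They are isomorphisms over $h^{-1}(W)$, since $N$ is locally free. Now apply $Rh_*$. $\square$

## 2. Frobenius

**2.1.** Let $h:(X,\overline X,Q)\to(S,\overline S,P)$ be a proper family. Consider the square
$$
\begin{array}{ccc}
Q'\times Q&\xrightarrow{\ \rho\,=\,1\times h\ }&Q'\times P\\
{\scriptstyle\tau\,=\,h'\times1}\big\downarrow&&\big\downarrow\\
P'\times Q&\longrightarrow&P'\times P.
\end{array}\tag{2.1.1}
$$
Embed $S\subset\overline S$ in $P'\times P$, and $X\subset\overline X$ in $Q'\times Q$, by $(F,\mathrm{id})$. Equip the other two corners with the inverse images of $S\subset\overline S$. All four arrows are then families.

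In $P'\times Q$ these inverse images are $X\subset\overline X$, so (1.4.1) applies to $\tau$. In $Q'\times P$ the inverse image of $S$ is $X^{(q)}=X'\times_{S'}S$, and $\rho$ induces the relative Frobenius $F_{X/S}:X\to X^{(q)}$.

**Lemma (2.2).** *The family $\rho$ is acyclic over $]X^{(q)}[$.*

*Proof.* Cover $X$ by finitely many smooth affine opens $U\subset Q$ disjoint from $\overline X\setminus X$. It suffices to treat, for each $U$, the map $\rho:\widetilde W\to W$, where
$$W=\,]X^{(q)}[\,\cap\,(U'\times P)_K,\qquad \widetilde W=\rho^{-1}(W)=\,]X[\,\cap\,(U'\times Q)_K .$$

Since $U$ is affine and $U'$ is smooth, $F:U_k\to U'_k$ lifts to a $\mathcal V$-morphism $\Phi:U\to U'$. No compatibility with $h$ is required. The map $\Phi$ is finite, flat and surjective, because its reduction is so and $U$ is flat over $\mathcal V$. Taking inverse images under $\Phi\times1$ gives opens $W_0\subset(U\times P)_K$ and $\widetilde W_0\subset(U\times Q)_K$, and a cartesian square
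$$
\begin{array}{ccc}
\widetilde W_0&\xrightarrow{\ \tilde g\ }&\widetilde W\\
{\scriptstyle\rho_0\,=\,1\times h}\big\downarrow&&\big\downarrow{\scriptstyle\rho}\\
W_0&\xrightarrow{\ g\ }&W.
\end{array}
$$

Membership of a tube is a set-theoretic condition on the specialisation. Let $y,x,s$ be geometric points of $U_k,Q_k,P_k$. As $F$ is injective,
$$
\begin{aligned}
(Fy,x)\in X&\iff x\in X,\ \ Fy=Fx&&\iff y\in X,\ \ x=y,\\
(Fy,s)\in X^{(q)}&\iff s\in S,\ \ Fh(y)=Fs&&\iff y\in X,\ \ s=h(y).
\end{aligned}
$$
Thus $\widetilde W_0$ and $W_0$ are tubes of *the same scheme* $X\cap U$. It is embedded as a closed subscheme of $U\times Q$ by the diagonal, and of $U\times P$ by the graph of $h$. By (1.4.1),
$$\mathcal O_{W_0}\xrightarrow{\ \sim\ }R\rho_{0*}\Omega^\bullet_{\widetilde W_0/W_0}.\tag{2.2.1}$$

Put $\mathcal B=g_*\mathcal O_{W_0}$. It is a locally free $\mathcal O_W$-module of finite, everywhere positive rank. Since $g$ is finite and the square is cartesian,
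$$R\tilde g_*\Omega^\bullet_{\widetilde W_0/W_0}=\rho^{-1}\mathcal B\otimes_{\rho^{-1}\mathcal O_W}\Omega^\bullet_{\widetilde W/W}.$$
By the projection formula, $Rg_*$ therefore transforms (2.2.1) into the tensor product of $\mathcal B$ with the map
$$\mathcal O_W\longrightarrow R\rho_*\Omega^\bullet_{\widetilde W/W}.$$
So, locally on $W$, a nonempty direct sum of copies of this map is an isomorphism. Hence the map itself is one. $\square$

## 3. Base change

**Proposition (3.1).** *Let $h:Q\to P$ be a proper family, $E$ a coherent $\mathcal O_Q^\dagger$-module with integrable connection, and $H=H(Q/P,E)$.*

(i) *The $\mathcal O_P^\dagger$-module $H$ is coherent.*

(ii) *Let $(T,\overline T,P\times L)$ be a frame whose projection $u$ to $P$ is a morphism of frames. Equip $Q\times L$ with the inverse images of $T\subset\overline T$, and let $v$ be its projection to $Q$. Then $u^*H\to H(Q\times L/P\times L,v^*E)$ is an isomorphism.*

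(iii) *Extension of scalars gives a horizontal isomorphism $\sigma^*H\simeq H(Q'/P',\sigma^*E)$.*

*Proof. For (i).* By (1.1.1), the inverse images of the strict neighbourhoods of $]S[$ are cofinal among those of $]X[$. So $E=j^\dagger M$, where $M$ is a coherent module with integrable connection on $Y=h^{-1}(V)$, for some strict neighbourhood $V$. Put $D=M\otimes\Omega^\bullet_{Y/V}$.

As $h$ is quasi-compact and separated, the functors $R^nh_*$ commute with filtered colimits. Let $I$ be an injective resolution of $D$ by abelian sheaves. The terms of $j^\dagger I$ are filtered colimits of injective sheaves, hence $h_*$-acyclic. Moreover $h_*j^\dagger I=j^\dagger h_*I$ by cofinality. Since $j^\dagger$ is exact,
$$H=j^\dagger R^ih_*D.\tag{3.1.1}$$

The generic fibre of a proper morphism of formal schemes is proper [Lü], so $Y\to V$ is proper. Kiehl's theorem [Ki] says that the higher direct images of a coherent module under a proper morphism of rigid spaces are coherent. The spectral sequence $R^sh_*D^r\Rightarrow R^{r+s}h_*D$ is $\mathcal O_V$-linear, so all the $R^nh_*D$ are coherent. This proves (i).

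*For (ii) and (iii).* Formula (3.1.1) also holds for the two new families, with the inverse images of $V$ and $M$. It therefore suffices to show that the coherent sheaf $R^ih_*D$ commutes with the base change $V\times L_K\to V$ and with $\sigma$. This is a local question, so replace $V$ by an affinoid open $\operatorname{Spm}A$.

Let $B$ be the algebra of an affinoid open of $L_K$, or else $K$ regarded as a Banach $K$-algebra through $\sigma$. Let $C$ be the total Čech complex of $D$ for a finite affinoid covering of $Y$. It is a complex of Banach $A$-modules with continuous differentials, and $H^n(C)=\Gamma(V,R^nh_*D)$ is finite over $A$. After base change the Čech complex is $C\widehat\otimes_KB$. We must prove that
$$H^i(C)\otimes_A(A\widehat\otimes_KB)\xrightarrow{\ \sim\ }H^i(C\widehat\otimes_KB).\tag{3.1.2}$$

First, the differentials of $C$ have closed image. Indeed, lifting generators of $H^n(C)$ gives a continuous surjection $C^{n-1}\oplus A^r\to\ker d^n$, which is open by Banach's theorem. The inverse image of $\operatorname{im}d^{n-1}$ is $C^{n-1}\oplus N$ for a submodule $N\subset A^r$, and every submodule of $A^r$ is closed [B-G-R, 3.7]. So $\operatorname{im}d^{n-1}$ is closed, and $H^n(C)=A^r/N$ as a Banach module.

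Next, $K$ is discretely valued, so the Banach space $B$ is topologically isomorphic to a space $c_0(J,K)$ of families tending to zero [Se, §1]. Thus $-\widehat\otimes_KB=c_0(J,-)$. By Banach's theorem again, this functor preserves short exact sequences of Banach spaces. Hence $H^i(C\widehat\otimes_KB)=H^i(C)\widehat\otimes_KB$. The same exactness, applied to a finite presentation of $H^i(C)$, identifies this with the left side of (3.1.2).

Finally, the Gauss–Manin connection is a connecting homomorphism of Čech complexes, and so commutes with $c\mapsto c\otimes1$. This gives the horizontality in (iii). $\square$

## 4. Liftable case

**Theorem (4.1).** *Let $f:X\to S$ be proper and smooth, with $S$ smooth and separated over $k$. Assume that $f$ has a proper smooth lifting $\mathcal X\to\mathcal S$ which fits into a cartesian square of formal schemes*
$$
\begin{array}{ccc}
\mathcal X&\hookrightarrow&\overline{\mathcal X}\\
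\big\downarrow&&\big\downarrow{\scriptstyle h}\\
\mathcal S&\hookrightarrow&\overline{\mathcal S},
\end{array}
$$
*where the horizontal arrows are open immersions, $h$ is proper, and $\overline{\mathcal S}$ is proper over $\mathcal V$. Let $(E,\phi_E)\in F^a\text{-}\mathrm{Isoc}^\dagger(X/K)$, and let $\mathcal E$ be the underlying convergent $F$-isocrystal. Then for every $i\ge0$:*

(1) *The module $E_i=R^if_{\mathrm{rig}*}(X/\overline{\mathcal S},E)$, with its Gauss–Manin connection, is an overconvergent isocrystal, and $\phi_E$ induces an isomorphism $\phi_{E_i}:F_S^*E_i\to E_i$. Thus $E_i\in F^a\text{-}\mathrm{Isoc}^\dagger(S/K)$.*

(2) *The convergent isocrystal underlying $E_i$ is canonically $\mathcal E_i=R^if_{\mathrm{conv}*}(X/\mathcal S,\mathcal E)$. Under this identification $\phi_{E_i}$ restricts to the Frobenius $\phi_{\mathcal E_i}$ of $\mathcal E_i$, which is therefore an isomorphism.*

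As in [Et 1], the lifting $\mathcal S$ is understood to be flat over $\mathcal V$, hence smooth.

*Proof.* Put $P=\overline{\mathcal S}$, $Q=\overline{\mathcal X}$, $\overline S=P_k$ and $\overline X=Q_k$. We shall use only that $h:Q\to P$ is a proper family and that $\overline S$ is proper. The module $H=H(Q/P,E)$ is coherent by (3.1)(i).

*Overconvergence.* Form the square (2.1.1) without primes, with diagonal embeddings in place of $(F,\mathrm{id})$. By (1.3.1), the two projections give horizontal maps
$$c_l:p_l^*H\longrightarrow H_\Delta:=H(Q\times Q/P\times P,E),\qquad l=1,2.$$
The map $c_1$ factors as
$$p_1^*H\longrightarrow H(Q\times P/P\times P,E)\longrightarrow H_\Delta .$$
The first arrow is bijective by (3.1)(ii), and the second by (1.4.1) and (1.5). By symmetry $c_2$ is bijective too. We obtain a horizontal isomorphism $\varepsilon=c_1^{-1}c_2:p_2^*H\to p_1^*H$.

Pull-back along the diagonals gives $\delta:\Delta^*H_\Delta\to H$, with $\delta\circ\Delta^*c_l=\mathrm{id}$ for $l=1,2$. Hence $\Delta^*\varepsilon=\mathrm{id}$.

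These two properties force $\varepsilon$ to induce the Taylor series. Take local étale coordinates $t_1,\dots,t_d$ on a smooth strict neighbourhood, with dual derivations $\partial_1,\dots,\partial_d$, and put $\xi_r=p_2^*t_r-p_1^*t_r$. For a local section $m$ of $H$, write
$$\varepsilon(p_2^*m)\equiv\sum_{|\nu|\le n}p_1^*(m_\nu)\,\xi^\nu\pmod{(\xi)^{n+1}}.$$
Apply $\partial^\nu$ along the second factor and restrict to the diagonal. This gives $\partial^\nu m=\nu!\,m_\nu$. By 1.2, $H$ is the realisation of an object $E_i$ of $\mathrm{Isoc}^\dagger(S/K)$.

*Frobenius.* Now use (2.1.1) itself. Write $G$ for the frame $(S,\overline S,P'\times P)$, and $\pi:X^{(q)}\to X$ for the projection. The projections $p_1,p_2$ of $G$ induce $F$ and the identity on $S$. So the realisations of $F_S^*E_i$ and $E_i$ on $G$ are $p_1^*\sigma^*H$ and $p_2^*H$. They are joined by the horizontal maps
$$
\begin{array}{ccccc}
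p_1^*\sigma^*H&\xrightarrow{\ \sim\ }&H(Q'\times P/G,\pi^*E)&\xrightarrow{\ \rho^*\ }&H(Q'\times Q/G,F_X^*E)\\
&&&&\big\downarrow{\scriptstyle\phi_E}\\
p_2^*H&\xrightarrow{\ \sim\ }&H(P'\times Q/G,E)&\xrightarrow{\ \tau^*\ }&H(Q'\times Q/G,E).
\end{array}\tag{4.1.1}
$$
The two arrows on the left are bijective by (3.1). The arrow $\tau^*$ is bijective by (1.4.1) and (1.5). The vertical arrow is bijective because $\phi_E$ is an isomorphism.

Inverting the bottom row defines a morphism of isocrystals $\phi_{E_i}:F_S^*E_i\to E_i$. It is the usual Frobenius morphism: base change by $F_S$, followed by $F_{X/S}^*=\rho^*$, followed by $\phi_E$.

By (2.2) and (1.5), $\rho^*$ is bijective over $]S[$. Hence so is $\phi_{E_i}$. Its source and target are coherent, so it is an isomorphism by (1.1.3). This proves (1).

*For (2).* The functor $j^\dagger$ is the identity over $]S[$ and over $h^{-1}(]S[)=\,]X[$. Higher direct images commute with restriction to opens. Therefore
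$$H|_{]S[}=R^ih_*\big(\mathcal E\otimes\Omega^\bullet_{]X[/]S[}\big)=\mathcal E_i,$$
compatibly with the connections. For the same reason, the arrows of (4.1.1) restrict to the base change map, to $F_{X/S}^*$ and to $\phi_{\mathcal E}$ in convergent cohomology. Their composite is by definition $\phi_{\mathcal E_i}$.

One obtains the same map if, as in [Et 3], $\phi_{\mathcal E_i}$ is described through a local lift of Frobenius. Let $\Psi:P_0\to P_0'$ be such a lift, on a smooth affine open $P_0\subset P$ disjoint from $\overline S\setminus S$. Pull (2.1.1) back along $\gamma=(\Psi,\mathrm{id}):P_0\to P'\times P$. The result consists of the families $Q'\times_{P'}P_0$ and $h^{-1}(P_0)$, together with their fibre product over $P_0$, which carries the graph of $F_{X/S}$. The analogue of (4.1.1) for these families defines $\phi_{\mathcal E_i}:\Psi^*\sigma^*\mathcal E_i\to\mathcal E_i$. The maps (1.3.1) give a morphism from the inverse image of (4.1.1) under $\gamma$ to that diagram, and this morphism is the identity on the left column. So the two descriptions agree. $\square$

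**Remarks (4.2).**

(i) The isomorphism $\phi_E$ enters only through the vertical arrow of (4.1.1). Omit that arrow, and write the bottom row for $F_X^*E$. This gives
$$F_S^*R^if_{\mathrm{rig}*}(X/\overline{\mathcal S},E)\xrightarrow{\ \sim\ }R^if_{\mathrm{rig}*}(X/\overline{\mathcal S},F_X^*E)$$
for every $E\in\mathrm{Isoc}^\dagger(X/K)$.

(ii) The morphism $\phi_{E_i}$ is defined globally and without choices, so nothing has to be glued or extended from a dense open. The only lift of Frobenius used for (1) is the map $\Phi$ of (2.2). It lives on an affine formal scheme and is never extended to a strict neighbourhood. This is why the compactifications of [Et 3, §§1–2] are not needed.

## 5. Embeddable case

The proof also covers [Et 3, (5.2.1)], where the base may be singular.

**Theorem (5.1).** *Let $P$ be a proper formal scheme, and $S\subset P_k$ a locally closed subscheme near which $P$ is smooth over $\mathcal V$. Let $h:Q\to P$ be proper, and smooth near $X=h^{-1}(S)$. Then conclusions (1) and (2) of (4.1) hold for the induced morphism $f:X\to S$, with the direct images taken relative to $P$.*

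*Proof.* Let $\overline S$ be the schematic closure of $S$ in $P_k$, and put $\overline X=h^{-1}(\overline S)$. Then $h$ is a proper family and $\overline S$ is proper. The proof of (4.1) used nothing else. $\square$
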